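\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathcal{T}}

\title{Essential Conway spheres of tunnel number two knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nogueira proved that if a tunnel number two knot is the union of two free $2$-string tangles, then each string of one of the tangles is $\mu$-primitive. We remove the freeness hypothesis: a tunnel number two knot with an essential Conway sphere has one that bounds a tangle whose strings are simultaneously $\mu$-primitive. For free decompositions this stronger condition is also sufficient. As an application, we determine the tunnel number of every knot with a $2$-string free tangle decomposition.
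\end{abstract}

\maketitle

\section{Introduction}

The \textit{tunnel number} $t(K)$ of a knot $K\subset S^3$ is the least number of disjoint arcs that must be drilled from its exterior $E(K)$ to leave a handlebody. Equivalently, $t(K)+1$ is the Heegaard genus of $E(K)$.

Small tunnel number restricts the ways in which a knot can be cut into tangles. A \textit{Conway sphere} is a sphere meeting $K$ transversely in four points. It is \textit{essential} if its intersection with $E(K)$ is incompressible. Tunnel number one knots are prime, by Norwood \cite{Norwood}. They have no essential Conway sphere, by Scharlemann \cite{Scharlemann}, and in fact no essential tangle decomposition at all, by Gordon and Reid \cite{GR}. So two is the first tunnel number for which such decompositions occur. Morimoto \cite{M1,M2} characterized the composite knots of tunnel number two. For Conway spheres there is a restriction due to Nogueira \cite{Nogueira}, which involves the first of the following notions.

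\begin{defn}\label{def}
A string in a ball $B$ is \textit{$\mu$-primitive} if, for some unknotted arc $\gamma\subset B$ disjoint from it, it is boundary parallel in the solid torus $B-N(\gamma)$. A $2$-string tangle in $B$ is \textit{$\mu$-primitive} if, for some unknotted arc $\gamma\subset B$ disjoint from it, its two strings are simultaneously boundary parallel in $B-N(\gamma)$.
\end{defn}

A tangle is \textit{free} if its exterior is a handlebody. Theorem 1 of \cite{Nogueira} says that if $t(K)=2$ and a Conway sphere cuts $K$ into two free tangles, then each string of one of them is $\mu$-primitive. Nogueira used this to find prime knots whose tunnel number drops by two under connected sum. Li and Qiu \cite{LQ} later obtained arbitrarily large drops, and Schirmer \cite{Schirmer} proved that $t(K_1\#K_2)\geq\max\{t(K_1),t(K_2)\}$.

Here we return to the structure theorem itself. We prove a version with no hypothesis on the tangles, in which the two strings are treated together.

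\begin{thm}\label{main}
Let $K$ be a tunnel number two knot with an essential Conway sphere. Then $K$ has an essential Conway sphere that bounds a $\mu$-primitive tangle.
\end{thm}

For free decompositions the stronger conclusion has a converse, and we obtain the exact tunnel number.

\begin{thm}\label{free}
Let $K$ be a knot with a $2$-string free tangle decomposition.
\begin{itemize}
\item[(a)] $t(K)\leq 1$ if and only if one of the tangles is trivial.
\item[(b)] $t(K)\leq 2$ if and only if one of the tangles is $\mu$-primitive.
\item[(c)] In all other cases $t(K)=3$.
\end{itemize}
In particular, $t(K)$ does not depend on how the two tangles are glued.
\end{thm}

This decides exactly when the construction of \cite{Nogueira} gives a drop of two.

\begin{cor}\label{drop}
Let $K_1$ have an essential $2$-string free tangle decomposition, and let $K_2$ be a $3$-bridge knot with $t(K_2)=2$. Then $t(K_1\#K_2)=t(K_1)+t(K_2)-2$ if and only if neither tangle of $K_1$ is $\mu$-primitive.
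\end{cor}

Every tangle allowed by Theorem \ref{main} occurs, and the change of sphere cannot be avoided, even for prime knots.

\begin{thm}\label{sharp}\leavevmode
\begin{itemize}
\item[(a)] Every essential $\mu$-primitive tangle is bounded by an essential Conway sphere of a tunnel number two knot.
\item[(b)] There is a prime tunnel number two knot with an essential Conway sphere each of whose tangles has a string that is not $\mu$-primitive.
\end{itemize}
\end{thm}

\begin{rem}
We do not know whether a free tangle must be $\mu$-primitive when each of its strings is. We also leave open the analogue of Theorem \ref{main} for $t(K)\geq3$, with $t(K)-1$ arcs in place of $\gamma$.
\end{rem}

The proof of Theorem \ref{main} is independent of the outermost disk analysis in \cite{Nogueira}. As Scharlemann and Schultens \cite{SS} do for decomposing annuli, we make the sphere meet a Heegaard surface in essential curves and count Euler characteristics. A genus three surface is divided into two parts with Euler characteristics $-x_1$ and $-x_2$, where $x_1+x_2=4$. Section \ref{prelim} sets this up. In Sections \ref{zero} and \ref{one} we find a $\mu$-primitive tangle when $x_1=0$ and when $x_1=1$. In Section \ref{proof} we reduce to these two cases. Section \ref{appl} proves the remaining statements.

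The constructions in that last section are of a known kind. The sufficiency in Theorem \ref{free}(b) is an upper bound like those of Morimoto \cite{M3} and Saito \cite{Saito}, and the example in Theorem \ref{sharp}(b) is modelled on Morimoto's composite knots \cite{M2}. The configuration of Definition \ref{def} for tangles already appears in the simplest case of Nogueira's proof, \cite[Proposition 1]{Nogueira}.

\section{Preliminaries}\label{prelim}

Tangles have two strings unless we say otherwise. The boundary of the exterior $E(\T)$ of a tangle $(B,\T)$ consists of a four-holed sphere $Q\subset\partial B$ and two annuli, whose cores are the \textit{meridians}. The tangle is \textit{essential} if $Q$ is incompressible in $E(\T)$. An inessential tangle without local knots is trivial, and free tangles have no local knots. A closed curve on a surface is \textit{essential} if it bounds no disk there, so it may be boundary parallel. By \textit{$\Sigma\times I$ with $k$ handles} we mean the result of attaching $k$ one-handles to $\Sigma\times1$, with $\Sigma$ identified with $\Sigma\times0$.

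Disjoint curves $a_i$ on the boundary of a handlebody are \textit{jointly primitive} if there are disjoint properly embedded disks $D_j$ with $|a_i\cap D_j|=\delta_{ij}$. Thus $\T$ is $\mu$-primitive exactly when, for some arc $\gamma$ with ends on $Q$, the manifold $E(\T)-N(\gamma)$ is a handlebody in which the meridians are jointly primitive. We use two elementary facts.

\begin{itemize}
\item[(P1)] Let $U\subset S^3$ be a handlebody, and let $a\subset\partial U$ be nontrivial in $\pi_1(U)$ and bound a disk outside $U$. If $U$ is a solid torus then $a$ is a longitude, since $S^3$ has no lens space summand. Hence, if $U$ has genus two and some essential disk of $U$ meets $a$ at most once, then $a$ is primitive.
\item[(P2)] Let $\mathbf a$ consist of one or two jointly primitive curves on a genus two handlebody $U$. Then $\mathbf a$ extends to a spine $\mathbf a\cup\gamma$, with $\gamma$ an arc, and $U-N(\mathbf a\cup\gamma)\cong\Sigma\times I$, where $\Sigma=\partial U-N(\mathbf a)$.
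\end{itemize}

\begin{lem}\label{prim}
A tangle $(B,\T)$ is $\mu$-primitive in each of the following cases.
\begin{itemize}
\item[(a)] It is essential and free, and some essential disk of $E(\T)$ meets some essential curve of $Q$ at most once.
\item[(b)] Some ball $B'\subset\operatorname{int}B$ meets $\T$ in a trivial $3$-string tangle, and $E(\T)-\operatorname{int}B'$ is $Q\times I$ with one handle.
\item[(c)] A disk meeting $\T$ twice cuts it into two trivial tangles.
\end{itemize}
\end{lem}

\begin{proof}
(a) The curve $a$ is primitive by (P1). By (P2), drilling an arc leaves $\Sigma\times I$, where $\Sigma=\partial E(\T)-N(a)$. Join the four curves of $\partial Q$ to $\partial N(a)$ by disjoint arcs in $Q$. These give two disjoint arcs of $\Sigma$ dual to the meridians, and so two dual disks in $\Sigma\times I$.

(b) Let $C=E(\T)-\operatorname{int}B'$. As $\partial C-Q$ is connected, both strings meet $B'$. So exactly one arc $y$ of $\T-B'$ has both ends on $\partial B'$. The solid torus $B'\cup N(y)$ meets $\T$ in two simultaneously boundary parallel arcs. Its complement in $E(\T)$ is a copy of $C$, which is a regular neighborhood of $Q\cup\gamma$ for an arc $\gamma$.

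(c) Shrink the two balls slightly and join them along a neighborhood of one of the two punctures of the disk. The resulting ball satisfies (b). The handle encircles $\T$ at the other puncture.
\end{proof}

We also need standard facts about a compression body $Z$ with $\partial_+Z$ of genus at least two and $\partial_-Z$ a possibly empty union of tori; compare \cite[Section 4]{SS}. Let $\Phi\subset Z$ be a properly embedded incompressible surface, each component of which meets $\partial_+Z$. A \textit{$\partial$-compressing disk} for $\Phi$ meets $\Phi$ in one essential arc of $\Phi$ and has the rest of its boundary on $\partial_+Z$.

\begin{itemize}
\item[(C1)] Unless $\Phi$ consists of disks and vertical annuli, it has a $\partial$-compressing disk.
\item[(C2)] $\partial$-Compressing an annulus that is not parallel into $\partial_+Z$ gives an essential disk disjoint from $\Phi$. If $\Phi$ consists of annuli, none parallel into $\partial_+Z$, then some essential disk of $Z$ misses $\Phi$.
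\item[(C3)] Each component of $Z$ cut along $\Phi$ is a compression body. If it contains no whole component of $\partial_-Z$, it is a handlebody, and the cores of its annuli in $\partial_-Z$ are jointly primitive.
\end{itemize}
Here (C3) follows from (C1) by induction, since undoing a $\partial$-compression adds a one-handle to the pieces.

\medskip

Until the end of Section \ref{one} we assume, for a contradiction:
\begin{itemize}
\item[$(*)$] \textit{$K$ is prime, $t(K)=2$, and no essential Conway sphere of $K$ bounds a $\mu$-primitive tangle.}
\end{itemize}
Write $X=E(K)$. For an essential Conway sphere $S$, let $(B_1,\T_1)$ and $(B_2,\T_2)$ be its tangles, and put $Q=S\cap X$ and $X_i=X\cap B_i$. Neither tangle has a local knot. Otherwise, as $K$ is prime, the $\pi_1$-injective surface $Q$ would lie in the exterior of an unknotted arc in a ball.

\begin{lem}\label{sub}
Let $B'\subset\operatorname{int}B_i$ be a ball bounded by an inessential Conway sphere. Then the tangle in $B'$ can be replaced by a trivial tangle without changing the type of $\T_i$. If $B'$ meets both strings of $\T_i$, the tangle in $B'$ is already trivial.
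\end{lem}

\begin{proof}
Suppose the tangle in $B'$ is nontrivial, and so essential. Then $\partial B'-K$ compresses outside $B'$, along a disk that can be chosen disjoint from $S$. This disk cuts $S^3-B'$ into two balls, each containing one arc of $K$. Let $C$ be the one that misses $S$. Then $B'\cup C\subset B_i$ is a ball meeting $K$ in one arc, so $B'$ meets only one string. The arcs in $C$ and in $B'\cup C$ are unknotted. A suitable trivial tangle in $B'$ also gives an unknotted arc in $B'\cup C$.
\end{proof}

Let $X=V\cup_HW$ be any genus three Heegaard splitting, with $\partial X\subset V$. The letters $Z,Z'$ will denote $V,W$ in some order.

\begin{defn}
An essential Conway sphere $S$ is \textit{adapted} if it is transverse to $H$ and all curves of $Q\cap H$ are essential in $Q$. It is \textit{reduced} if, in addition, no annulus of $Q\cap Z$ is parallel in $Z$ into $H$, for $Z=V,W$. We put $H_i=H\cap B_i$ and $x_i=-\chi(H_i)$. A \textit{chamber} is a component of $X$ cut along $H\cup Q$.
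\end{defn}

Let $S$ be adapted. Then $Q$ meets $H$, since $V$ contains no incompressible four-holed sphere with boundary on $\partial X$. The curves of $Q\cap H$ are nontrivial in $\pi_1(X)$, so
\[x_1,x_2\geq0,\qquad x_1+x_2=4.\]
The surfaces $Q\cap Z$ are incompressible, so the chambers are handlebodies by (C3). Every curve of $Q$ bounds disks in $B_1$ and $B_2$, so (P1) applies to essential curves of $Q$ on any handlebody in $X_i$. Pushing parallel annuli across $H$ makes $S$ reduced and does not change $x_1$. If a $\partial$-compressing disk for $Q\cap Z$ lies in $B_i$ and meets a non-annular component, then an isotopy along it keeps $S$ adapted and lowers $x_i$ by one.

An essential curve of $Q$ is either \textit{meridional} (boundary parallel) or \textit{equatorial} (separating the punctures into two pairs). Disjoint equatorial curves are parallel. Meridional curves are nonzero in $H_1(X;\mathbb Z/2)$ and equatorial curves are zero. So each component of $H_i$ has an even number of meridional boundary curves. We call a pair of pants with one equatorial and two meridional boundary curves a \textit{twice-punctured disk}.

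Let $A\subset X_i$ be a properly embedded annulus whose boundary is essential in $Q$. Its boundary curves are homologous in $X_i$, so they are parallel in $\partial X_i$. Hence $A$ cuts off a knot exterior having these curves as meridians, and we say that $A$ \textit{encloses} this region. If $\partial A$ is meridional, the region is a solid torus, because $\T_i$ has no local knots. We call $A$ a \textit{tube} if it is parallel to the annulus of $\partial X_i$ around a string.

\begin{lem}\label{tubes}
Let $S$ be reduced and let $A$ be an annulus component of $H_i$. A component of $H_i$ enclosed by $A$ has even Euler characteristic, and its boundary curves are all meridional or all equatorial. If $A$ encloses no non-annular component, then $A$ is a tube.
\end{lem}

\begin{proof}
An enclosed component separates $B_i$ and misses $A$. So it has an even number of boundary curves, all of the type of $\partial A$. Suppose that $A$ encloses only annuli and is not a tube. An innermost one among $A$ and these annuli encloses a solid torus chamber. By (P1), an annulus of $Q$ is parallel into $H$ across this chamber, so $S$ is not reduced.
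\end{proof}

A meridional curve bounds a disk in $S$ meeting $K$ once. Pushing such disks slightly out of $B_i$, we can \textit{cap} meridional curves in $\partial X_i$ by disjoint disks that meet $H$ only in meridians of $K$. This takes place in a slight enlargement of $B_i$, which we identify with $B_i$. We write $\widehat F$ for a component $F$ of $H_i$ with its meridional boundary capped.

In particular, let $Y\subset Z\cap B_i$ be a genus two handlebody, and suppose two meridional curves of $Q$ lie in $\partial Y$ and cut it into a four-holed sphere. Adding thickened caps to $Y$ gives a ball $B(Y)$, containing a free tangle with exterior $Y$. After shrinking $Y$ slightly, $H\cap B(Y)$ consists of annuli bounded by meridians.

\section{Adapted spheres when $x_1=0$}\label{zero}

In this section we show that $x_1\neq0$. We start with a lemma on handlebodies into which no $\partial$-compression is possible.

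\begin{lem}\label{rigid}
Let $Z$ be $V$ or any handlebody. Let $G\subset Z-\partial_-Z$ be a genus two handlebody whose frontier $\Phi$ is properly embedded, incompressible and without disk components. Suppose every essential disk of $G$ meets every essential curve of $\Phi$ at least twice.
\begin{itemize}
\item[(a)] There are disjoint $\partial$-compressing disks for $\Phi$, lying outside $G$, whose arcs cut $\Phi$ into disks. If $Z$ is a handlebody and $\Phi$ is connected, then $\overline{Z-G}$ is $\Phi\times I$ with handles.
\item[(b)] If $\partial_+Z$ has genus three and some essential disk of $Z$ misses a surface $\mathcal A\subset Z-G$, then some essential disk misses $\mathcal A\cup G$.
\end{itemize}
\end{lem}

\begin{proof}
For (a) let $D$ be a complete system of disks for $Z$, and for (b) let $D$ be an essential disk missing $\mathcal A$. Choose $D$ with $|D\cap\Phi|$ minimal. Then $D\cap\Phi$ consists of arcs essential in $\Phi$, and the components of $D\cap G$ are essential disks of $G$. In (a), $D$ meets $G$ because $\pi_1(G)$ is non-abelian and injects into $\pi_1(Z)$. In (b) we may assume that it does.

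Let $E$ be an outermost component of $D\cap G$ in $D$. With at most one exception, each arc of $E\cap\Phi$ cuts off from $D$ a $\partial$-compressing disk outside $G$. Cut $\Phi$ along the arcs of these disks. A component other than a disk would contain an essential curve meeting the exceptional arc, and hence $E$, at most once. So all components are disks.

A regular neighborhood of $G$ and the $\partial$-compressing disks is therefore a copy of $G\cup(\Phi\times I)$ whose frontier consists of disks. This proves (a). In (b) one of these disks is essential, since $G$ has genus two.
\end{proof}

\begin{prop}\label{x0}
No adapted sphere has $x_1=0$.
\end{prop}

\begin{proof}
Suppose $S$ is reduced and $x_1=0$. By Lemma \ref{tubes}, $H_1$ consists of tubes, say $n_1$ around one string and $n_2\geq n_1$ around the other. The chamber $G\subset B_1$ outside the tubes is a copy of $X_1$. It meets $Q$ in a four-holed sphere $Q_0$, and the other components of $Q-H$ are annuli. Say $G\subset Z$.

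The tangle $\T_1$ is free. By $(*)$ and Lemma \ref{prim}(a), every essential disk of $G$ meets every essential curve of $Q_0$ at least twice. So $n_1\geq1$ by (C3). Also $n_1\equiv n_2\pmod 2$, since $H$ separates.

Let $Y$ be the chamber across $Q_0$ from $G$. Then $G\cup Y$ is a handlebody by (C3), so $Y$ is $Q_0\times I$ with $k$ handles by Lemma \ref{rigid}(a). The connected surface $\partial Y-Q_0$ has Euler characteristic $-2-2k$, and it is made of annuli and components of $H_2$. Hence $k\leq1$.

By (C2), some essential disk $D'$ of $Z'$ misses $Q$. By (C2) and Lemma \ref{rigid}(b), applied to the annuli of $Q\cap Z$, some essential disk $D$ of $Z$ misses $Q$. Neither disk lies in a solid torus chamber. All components of $H_2$ have even Euler characteristic, so one or two of them are non-annular.

\medskip
\textbf{Case 1.} \textit{$H_2$ has two non-annular components $F_1$ and $F_2$.}

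We first show that, after renumbering, $F_2$ is parallel to $Q_0$ across a product $Y^0\subset Y$, and that some handlebody $G'\subset Z'\cap B_2$ is bounded by $F_2$ and two annuli.

Suppose $k=1$. Then $F_1\cup F_2\subset\partial Y$, so $D\subset Y$. Say $\partial D\subset F_1$. Let $Y^0$ be the component of $Y$ cut along $D$ that contains $Q_0$. By Lemma \ref{rigid}(a) and an Euler characteristic count, $Y^0=Q_0\times I$, and its boundary contains $F_2$. Take for $G'$ the chamber of $Z'$ adjacent to $F_2$. Its boundary does not contain $F_1$, because $F_2$ separates $X_2$.

Suppose $k=0$. Let $Y^0=Y$, with $F_2\subset\partial Y$, and let $Y'$ be the chamber of $Z'$ adjacent to $F_2$. If $F_1\not\subset\partial Y'$, take $G'=Y'$. Otherwise $D'\subset Y'$, and $\partial D'\subset F_1$ because $F_2$ is incompressible. Take for $G'$ the component of $Y'$ cut along $D'$ that contains $F_2$.

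As there are no local knots, $G\cup Y^0$ and $G'$ are copies of $X_1$ and $X_2$, with $F_2$ in the role of $Q$. So $\T_2$ is also free. Shrink these two handlebodies so that each meets $H\cup\partial X$ only in $F_2$. The frontier of each, in $V$ or in $W$, is then a pair of meridional annuli. By $(*)$ and Lemmas \ref{prim}(a) and \ref{rigid}(a), the annuli in each pair have disjoint $\partial$-compressing disks outside the corresponding handlebody.

Since $K$ is connected, the arcs of these four disks on $H$ join the four curves of $\partial F_2$ in a cycle. So $H-F_2$ is connected. The part of $V$ outside its shrunken handlebody is therefore bounded by $\partial X$ and a genus two surface. Its two disks are dual to the cores of the two annuli, so they compress this surface to a sphere. The sphere separates $\partial X$ from $F_2$. This is impossible, because $X$ is irreducible and $\partial F_2$ is nontrivial in $\pi_1(X)$.

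\medskip
\textbf{Case 2.} \textit{$H_2$ has one non-annular component $F$.}

Now $k=1$ and $F\subset\partial Y$. So $F$ is not enclosed by an annulus, and the other components of $H_2$ are tubes. They all surround the same string, since otherwise four innermost tubes would form a torus component of $H$. Let $r$ be their number.

Each string of $\T_2$ has $n_1$ curves of $Q\cap H$ around one end and $n_2$ around the other. So $F$ has $2(n_1+n_2-r)$ boundary curves, and this number is at most six. As $\partial Y-Q_0$ is connected, each string meets $\widehat F$, which gives $n_1+n_2-2r\geq2$. Therefore
\[(n_1,n_2,r)\in\{(1,1,0),\ (2,2,1),\ (1,3,1)\}.\]

In the first case $Y=W\cap B_2$ is a regular neighborhood of $Q_0$ and an arc. Its complement $V\cap B_2$ is a handlebody with jointly primitive meridians, by (C3). So $\T_2$ is $\mu$-primitive, contrary to $(*)$.

In the other two cases $\widehat F$ is a sphere. It bounds a $3$-string tangle whose exterior is the chamber $Y'\subset Z'$ adjacent to $F$. The surface $\partial Y'-F$ consists of three annuli. One, $b$, lies along the string of $\T_2$ that carries a tube. The others, $a_1$ and $a_2$, lie along the other string, with $a_j$ nearer the end surrounded by $n_j$ curves. They are attached to the rest of $Z'$ as follows.
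\begin{itemize}
\item In case $(2,2,1)$ we have $Z'=W$. Each $a_j$ is joined to $b$ by a solid torus chamber between two tubes of $H_1$.
\item In case $(1,3,1)$ we have $Z'=V$. The annulus $a_2$ is joined to $b$ by such a chamber, and $a_1$ contains an annulus of $\partial X$.
\end{itemize}

The disk $D'$ lies in $Y'$. It splits the $3$-string tangle into an unknotted arc and a $2$-string tangle with exterior $Y'_0$. We claim that a meridian is primitive in $Y_0'$. If $Y_0'$ meets $\partial X$, this is (C3). Otherwise the two annuli of $\partial Y'_0$ are joined in $Z'-D'$ by a chain of solid tori. The union of $Y'_0$ and this chain is a handlebody, by (C3), in which an annulus of $Q\cap Y'_0$ is non-separating. By (C2), some essential disk misses this annulus. So some essential disk of $Y_0'$ misses a meridian, and the claim follows from (P1).

By Lemma \ref{prim}(a) and $(*)$, the sphere $\partial B(Y'_0)$ is inessential. By Lemma \ref{sub} we may make the tangle in $B(Y_0')$ trivial without changing $\T_2$. Then $\widehat F$ bounds a trivial $3$-string tangle, and the region outside it is a copy of $Y$. So $\T_2$ is $\mu$-primitive by Lemma \ref{prim}(b), contrary to $(*)$.
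\end{proof}

If a sphere $\partial B(Y)$ as at the end of Section \ref{prelim} were essential, it would be adapted and contradict Proposition \ref{x0}. So Lemma \ref{sub} gives the following.

\begin{lem}\label{empty}
The tangle in any ball $B(Y)\subset B_i$ can be replaced by a trivial tangle without changing $\T_i$. If $B(Y)$ meets both strings of $\T_i$, that tangle is already trivial. \qed
\end{lem}

\section{Adapted spheres when $x_1=1$}\label{one}

Throughout this section $S$ is reduced and $x_1=1$. By Lemma \ref{tubes}, $H_1$ consists of tubes and one component $F$ with $\chi(F)=-1$.

\begin{lem}\label{nodisk}
$F$ is not a twice-punctured disk.
\end{lem}

\begin{proof}
Otherwise $\widehat F$ cuts $\T_1$ into two tangles, whose exteriors are copies of the chambers adjacent to $F$. At least one of them meets both strings of $\T_1$. By Lemma \ref{empty} it is trivial, and the other may be taken to be trivial. Lemma \ref{prim}(c) now contradicts $(*)$.
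\end{proof}

So $\partial F$ is equatorial, and $F$ is a one-holed torus or a pair of pants. For $Z=V,W$ we use the following notation, and omit the subscript when $Z$ is fixed.
\begin{itemize}
\item $P_Z$ is the twice-punctured disk component of $Q\cap Z$, and $c_Z$ is its equatorial boundary curve.
\item $A_Z$ is the equatorial annulus of $Q\cap Z$ if $F$ is a pair of pants, and is empty otherwise.
\item $U_Z$ is the chamber of $Z\cap B_1$ adjacent to $F$.
\end{itemize}
Since $F$ separates $B_1$ and misses $K$, one string of $\T_1$ has both ends at the punctures of $P_V$, and the other at those of $P_W$. The genus two surface $\partial U_Z$ consists of the one-holed torus $F\cup A_Z$, the surface $P_Z$, and an annulus around a string. Let $\mu_Z$ be the core of that annulus. We call $U_Z$ \textit{standard} if $\mu_Z$ and the core of $A_Z$, if any, are jointly primitive in $U_Z$.

Since $K$ is connected, each string of $\T_2$ runs from $P_V$ to $P_W$. This has the following consequence.
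\begin{itemize}
\item[$(\dagger)$] Let a connected surface in $X_2$ have boundary in $Q\cap H$ and odd Euler characteristic. It has an odd number of equatorial boundary curves, so it separates $P_V$ from $P_W$ and must have meridional boundary curves. If its Euler characteristic is $-1$, it is a twice-punctured disk.
\end{itemize}

By a \textit{$P$-disk} of a handlebody whose boundary contains $P$ we mean a properly embedded disk meeting $P$ in one essential arc.

\begin{lem}\label{U}\leavevmode
\begin{itemize}
\item[(a)] Every essential disk of $U$ meets $c$.
\item[(b)] If $U$ has a $P$-disk, then $U$ is standard. If $A\neq\emptyset$, every $P$-disk of $U$ meets $A$.
\item[(c)] If $U_Z$ is standard, then $\mu_{Z'}$ is not primitive in $U_{Z'}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The curve $c$ cuts $\partial U$ into one-holed tori. Compressing either one would make $c$ null-homotopic.

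(b) If the arc of the $P$-disk outside $P$ lay on the annulus around the string, then either the string would be boundary parallel or $P$ would compress. So it is an essential arc $\beta$ of $F\cup A$. The disk is then non-separating and misses $\mu$. It cuts $U$ into a solid torus in which $\mu$ is a longitude, so $\mu$ is primitive.

Now let $A\neq\emptyset$, with core $a$. Filling in the string turns $U$ into a solid torus having the $P$-disk as a meridian disk. By (P1), $a$ can be isotoped in $F\cup A$ to meet $\beta$ at most once. If it could be made disjoint from $\beta$, then $a$ and $\mu$ would be parallel longitudes of the cut-open solid torus. But they differ in $H_1(X;\mathbb Z/2)$. So $a$ meets $\beta$ exactly once, and $a$ and $\mu$ are jointly primitive.

(c) Apply (P2) to $U_Z$, with $\mathbf a$ consisting of a meridional curve in $P_Z$ and the core of $A_Z$, if any. The surface $\Sigma$ is $F$ with one band attached, and $\mu_Z$ runs once over the band. So $X_1-N(\gamma)$ is $U_{Z'}$ with a one-handle attached, whose cocore is dual to $\mu_Z$ and misses $\mu_{Z'}$. If $\mu_{Z'}$ were primitive in $U_{Z'}$, the tangle $\T_1$ would be $\mu$-primitive.
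\end{proof}

The next two lemmas describe $Z\cap B_2$, according to whether $H_2$ compresses in it.

\begin{lem}\label{incomp}
Suppose $H_2$ is incompressible in $Z\cap B_2$. Then $Q\cap Z$ has a $\partial$-compressing disk in $B_2$ whose arc lies in $P$ and has an end on $c$. Moreover, either $U$ is standard or a component of $H_2$ is parallel to $P$.
\end{lem}

\begin{proof}
No essential disk of $Z$ misses $Q$. So, by (C1) and (C2), there is a $\partial$-compressing disk $\Delta$ whose arc $\alpha$ lies in $P$. Choose $\alpha$ non-separating in $P$ if possible. By Proposition \ref{x0}, $\Delta$ lies in a chamber $Y\subset B_2$. After an isotopy along $\Delta$, the surface $Q\cap Z$ consists of annuli, and the new ones are the components of $P$ cut along $\alpha$. The chamber $U$ is unchanged, and $Y$ is cut along $\Delta$.

Suppose some annulus of $Q\cap Z$ is now parallel into $H$. An innermost parallelism is a component of $Y$ cut along $\Delta$, and its annulus is a new one. If $\alpha$ were separating, a meridian disk of this component would give a $\partial$-compressing disk for the original surface with an arc non-separating in $P$. So $\alpha$ is non-separating in $P$, and hence $\Delta$ is non-separating in $Y$. Thus $Y$ is a product between $P$ and a component of $H_2$. In a product we may choose the arc to have an end on $c$.

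Otherwise, by (C2), some essential disk of $Z$ misses all the annuli. It cannot lie in $B_2$, so it lies in $U$. By Lemma \ref{U}(a), no new annulus has core $c$. So $\alpha$ has an end on $c$, and the new annuli are meridional. The disk therefore cuts $U$ into solid tori on which a copy of $\mu$ and the core of $A$, if any, are longitudes. These two curves are not homologous modulo $2$, so they lie on different solid tori. Hence $U$ is standard.
\end{proof}

\begin{lem}\label{comp}
Suppose $D\subset Z\cap B_2$ is a compressing disk for $H_2$. Let $U^*$ be the component of $Z\cap B_2$ cut along $D$ that contains $P$. Then $\partial U^*$ consists of $P$, a twice-punctured disk $F^*$ with $c\subset\partial F^*$, and two meridional annuli. Moreover, either $U$ is standard or $U^*=P\times I$.
\end{lem}

\begin{proof}
Compressing $H_2$ gives annuli, possibly a torus, and one component $F^*$ with $\chi(F^*)=-1$. By $(\dagger)$, $F^*$ is a twice-punctured disk. As $\chi(\partial U^*)$ is even, $\partial U^*$ consists of $P$, $F^*$ and annuli, so $U^*$ is a genus two handlebody.

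If $U^*$ has a $P$-disk, then $U^*=P\times I$. Indeed, this disk cuts $U^*$ into one or two solid tori, and $P$ into one or two annuli, which are longitudinal by (P1). The three curves of $\partial P$ are distinct in $H_1(X_2;\mathbb Z/2)$, so each solid torus carries exactly one annulus. Regluing gives the product.

For the first assertion it remains to rule out $\emptyset\neq A\subset\partial U^*$. In that case $A$ is a non-separating annulus in the handlebody $U\cup U^*$. Among the essential disks missing $A$, choose $D_0$ to meet $P$ minimally. It does meet $P$, by Lemma \ref{U}(a) and because the pair of pants $\partial U^*-P$ is incompressible. An outermost subdisk is a $P$-disk missing $A$, and so lies in $U^*$ by Lemma \ref{U}(b). Hence $U^*=P\times I$. Cutting $U\cup U^*$ along $A$ now gives a copy of $U$, in which one copy of $A$ has core $c$. Then $D_0$ contradicts Lemma \ref{U}(a).

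So $U$ and $U^*$ meet only along $P$, and their union is a handlebody by (C3). By (C1) one of them has a $P$-disk. The last assertion follows.
\end{proof}

\begin{prop}\label{x1}
No adapted sphere has $x_1=1$.
\end{prop}

\begin{proof}
We keep the notation above. Recall that $\chi(H_2)=-3$.

\medskip
\textbf{Case 1.} \textit{$H_2$ has more than one non-annular component.}

By $(\dagger)$, one of them is a twice-punctured disk $F_2$, and each string of $\T_2$ crosses $\widehat F_2$ once. By Lemma \ref{prim}(c), $\widehat F_2$ cuts off a ball $B'$ whose tangle is nontrivial. Push $\partial B'$ slightly off $\widehat F_2$. It is essential by Lemma \ref{sub}, it is adapted, and $-\chi(H\cap B')\leq2$. Choose $Z$ so that $P_Z\subset\partial B'$.

Suppose $H_2$ compresses in $Z\cap B_2$. In Lemma \ref{comp} we then have $F^*=F_2$, so $U^*$ is a copy of the exterior of the tangle in $B'$. This tangle is trivial by Lemma \ref{empty}, a contradiction.

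So Lemma \ref{incomp} gives a $\partial$-compressing disk $\Delta$ whose arc has an end on $c$. If $c\subset\partial F_2$, the other arc of $\partial\Delta$ lies on $F_2$. Then $\Delta$ either compresses $\partial B'-K$ or shows that a string in $B'$ is boundary parallel, and both are impossible. Otherwise $P$ is a component of $\partial B'\cap Z$, and an isotopy along $\Delta$ gives $-\chi(H\cap B')\leq1$. The equatorial curves of $H\cap\partial B'$ are still parallel to $c$, which separates the two ends of each string in $B'$. As in $(\dagger)$, any non-annular component of $H\cap B'$ is then a twice-punctured disk, and this remains so after reducing. This contradicts Proposition \ref{x0} or Lemma \ref{nodisk}.

\medskip
We may now assume that $H_2$ has one non-annular component $F_2$. By $(\dagger)$, it has an odd number of equatorial boundary curves, and two or four meridional ones. By Lemma \ref{tubes}, the other components are tubes. No component of $H_2$ is parallel to $P_V$ or $P_W$. So Lemmas \ref{incomp} and \ref{comp} show:
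\begin{itemize}
\item[$(\ddagger)$] If $U_Z$ is not standard, then $H_2$ compresses in $Z\cap B_2$ and $U^*=P_Z\times I$.
\end{itemize}

\textbf{Case 2.} \textit{$F_2$ has two meridional boundary curves.}

Let $n_Z$ be the number of tubes around the string of $\T_1$ with ends at $P_Z$. Then $n_W$ is odd and $n_V$ is even. As before, the $r$ tubes of $H_2$ all surround one string, and $r\leq\min\{n_V,n_W\}$. Counting meridional curves gives $n_V+n_W-r=1$. So $n_W=1$ and $n_V=r=0$.

By (C3), $\mu_V$ is primitive in $U_V$. So $U_W$ is not standard, by Lemma \ref{U}(c), and $(\ddagger)$ applies to $W$. If $A_W\neq\emptyset$, the compressing disk separates $U^*$ from a solid torus in which $A_W$ is longitudinal. In either case the genus three handlebody $W\cap B_2$ is $(P_W\cup A_W)\times I$ with one handle. So drilling an arc from $X_2$ leaves a copy of $V\cap B_2$, in which the meridians are jointly primitive by (C3). Thus $\T_2$ is $\mu$-primitive, contrary to $(*)$.

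\medskip
\textbf{Case 3.} \textit{$F_2$ has four meridional boundary curves.}

Now $\widehat F_2$ is a disk meeting $K$ four times, and $A_V=A_W=\emptyset$. By Lemma \ref{U}(c), some $U_Z$ is not standard. By $(\ddagger)$, the chamber $Y\subset Z$ adjacent to $F_2$ is $P_Z\times I$ with one handle.

The ball on the other side of $\widehat F_2$ contains a $3$-string tangle, whose exterior is the chamber of $Z'$ adjacent to $F_2$. This tangle splits along a disk. If $F_2$ compresses in $Z'\cap B_2$, use a compressing disk. If not, the disk of Lemma \ref{incomp} either splits the tangle or shows that one of its arcs is boundary parallel.

The two parts are an unknotted arc and a $2$-string tangle with exterior in $Z'$. By Lemma \ref{empty} we may take the latter to be trivial. Push the ball of the resulting trivial $3$-string tangle into the interior of $B_2$. The region of $X_2$ outside it is $(Q\times I)\cup Y$, which is $Q\times I$ with one handle. So $\T_2$ is $\mu$-primitive by Lemma \ref{prim}(b), contrary to $(*)$.
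\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use the following result of Schultens \cite[Lemma 6]{Schultens}; see also \cite[Section 2]{SS}. In an irreducible $3$-manifold, a properly embedded incompressible surface and a strongly irreducible Heegaard surface can be isotoped to meet only in curves essential in both.

\begin{prop}\label{prime}
Theorem \ref{main} holds when $K$ is prime.
\end{prop}

\begin{proof}
Suppose that $K$ satisfies $(*)$ and has an essential Conway sphere $S$. By Propositions \ref{x0} and \ref{x1}, every sphere adapted to any genus three splitting has $x_1=x_2=2$. Fix a genus three splitting $V\cup_HW$ of $X$.

\medskip
\textbf{Case 1.} \textit{$H$ is strongly irreducible.}

We may assume that $S$ is adapted and reduced. As $\chi(\partial(W\cap B_1))$ is even, so is $\chi(Q\cap W)$. Hence the non-annular components of $Q-H$ all lie on one side $Z$. By (C1), $Q\cap Z$ has a $\partial$-compressing disk. It meets an annulus, since otherwise we could make $x_1$ odd. So (C2) gives essential disks $D\subset Z$ and $D'\subset Z'$ missing $Q$. By strong irreducibility their boundaries lie on the same component $F_1$ of $H-Q$. Say $F_1\subset B_1$. As $F_1$ is compressible, $\chi(F_1)=-2$.

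Compressing $H_1$ along $D$ leaves annuli and possibly a torus. So one component $Y$ of $Z\cap B_1$ cut along $D$ is a genus two handlebody containing all non-annular components of $Q-H$. The others are solid tori. By Lemma \ref{empty}, $Y$ is the exterior of a trivial tangle, so its meridians are jointly primitive. The meridional annuli of $\partial Y$ are parallel to those of $\partial X_1$. Since $\T_1$ is nontrivial, $\partial Y$ must also contain an equatorial annulus $\mathcal A$, and
\[X_1\cong Y\cup_{\mathcal A}E,\]
where $E$ is the exterior of a nontrivial knot with the core of $\mathcal A$ as meridian.

Let $Y'$ be the chamber of $Z'$ adjacent to $F_1$. It has genus two and contains $D'$. Let $E'$ be the union of $Y'$, $N(D)$ and, if compressing produced a torus, the solid torus it bounds in $Z$. Then $Y'$ is obtained from $E'$ by drilling one arc. The annuli of the compressed surface cut $E$ into knot exteriors along meridional annuli of $E$, and all pieces other than $E'$ are solid tori. Hence $E'$ is one of the pieces, and $E\cong E'$ by a homeomorphism preserving meridians.

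The disk $D'$ misses the curves of $\partial F_1$, so they are primitive in $Y'$ by (P1). Thus $E$ contains an arc $\gamma$, with ends off $\mathcal A$, such that $E-N(\gamma)$ is a genus two handlebody in which the core of $\mathcal A$ is primitive. Then $X_1-N(\gamma)$ is $Y$ with a one-handle attached. So $\T_1$ is $\mu$-primitive, contrary to $(*)$.

\medskip
\textbf{Case 2.} \textit{$H$ is weakly reducible.}

As $H$ has minimal genus, untelescoping \cite{CG,ST} cuts $X$ along incompressible surfaces into pieces with strongly irreducible splittings of genus at most two, which amalgamate to a splitting of genus three. The incompressible surfaces are tori, and they separate. After discarding products there is just one, an essential torus $T$. It cuts $X$ into a knot exterior $E(J)$ and a manifold $X'\supset\partial X$, each with a strongly irreducible genus two splitting. In particular $t(J)=1$, so $J$ is prime \cite{Norwood}.

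Isotope $Q$ to meet $T$ minimally, and suppose that they meet. A curve of $Q\cap T$ innermost on $S$ bounds a meridian disk of the solid torus $S^3-E(J)$, so all the curves are meridians of $J$. None is meridional in $Q$, since $K$ is prime. Hence $Q\cap E(J)$ consists of meridional annuli of $E(J)$. They are boundary parallel because $J$ is prime, and this contradicts minimality. So $Q\subset X'$.

Let $H'$ be the genus two Heegaard surface of $X'$. Isotope $Q$ in $X'$ to meet $H'$ in essential curves, with no annulus of $Q-H'$ parallel into $H'$. Consider a side of $H'$ containing a non-annular component of $Q-H'$. No essential disk of this side misses $Q$, since such a disk cuts it into pieces with abelian fundamental groups. By (C1) and (C2), some non-annular component can be $\partial$-compressed. This changes $\chi(H'\cap B_1)$ by one. As $\chi(H')=-2$, either before or after this isotopy we have
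\[\chi(H'\cap B_1)=\chi(H'\cap B_2)=-1.\]

Let $C$ be the compression body of $X'$ containing $T$. It has a vertical arc from $T$ to $H'$ that misses $Q$. To see this, $\partial$-compress $Q\cap C$ to disks and vertical annuli, choose the arc to miss them, and undo the $\partial$-compressions near $H'$, away from the end of the arc. Extend an unknotting tunnel of $J$ to $H'$ along two copies of this arc, and tube $H'$ along the result. We get a genus three Heegaard surface of $X$ with the same intersection with $Q$ as $H'$. It meets the ball $B_i$ not containing $E(J)$ in a surface of Euler characteristic $-1$. This contradicts Proposition \ref{x1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prime} we may assume that $K=K_1\#K_2$, with both summands nontrivial. Morimoto \cite{M1,M2} proved that, if $t(K)=2$, then after renumbering either
\begin{itemize}
\item[(i)] $t(K_1)=t(K_2)=1$, or
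\item[(ii)] $K_1$ is a $2$-bridge knot, and $K_2$ has an essential $2$-string free tangle decomposition in which some string is unknotted.
\end{itemize}

In case (i), isotope $Q$ to meet the decomposing annulus only in essential closed curves. These are meridians of $K$, so they are boundary parallel in $Q$. The four-holed sphere that they cut from $Q$ gives an essential Conway sphere of $K_1$ or $K_2$. This contradicts \cite{Scharlemann}.

In case (ii), let $\T$ be the tangle with an unknotted string. Attaching a two-handle to the handlebody $E(\T)$ along the meridian of the other string gives a solid torus. So this meridian is primitive \cite{Gordon}, and $\T$ is $\mu$-primitive by Lemma \ref{prim}(a). Tying $K_1$ into the other tangle keeps that tangle essential, and gives the required sphere for $K$.
\end{proof}

\section{On free tangle decompositions and the sharpness of Theorem \ref{main}}\label{appl}

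In this section we prove the converse for free tangles, and then deduce Theorems \ref{free} and \ref{sharp}.

\begin{prop}\label{converse}
If a knot $K$ is the union of a $\mu$-primitive tangle $\T_1$ and a free tangle $\T_2$, then $t(K)\leq2$.
\end{prop}

\begin{proof}
Let $\gamma\subset B_1$ be as in Definition \ref{def}. Then $E(\T_2)\cup N(\gamma)$ is a genus three handlebody. Its complement in $S^3$ is the solid torus $B_1-N(\gamma)$ with the two one-handles $N(\T_2)$ attached. In this handlebody $K$ is boundary parallel and meets a cocore disk once, so it is a core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By \cite[Proposition 2.3]{M3}, we always have $t(K)\leq3$, and $t(K)\leq1$ if one tangle is trivial. A trivial tangle is $\mu$-primitive.

Suppose neither tangle is trivial. Then the decomposition is essential, so $t(K)\geq2$ by \cite{Scharlemann}. If one tangle is $\mu$-primitive, then $t(K)=2$ by Proposition \ref{converse}. Conversely, let $t(K)=2$. Ozawa \cite{Ozawa} proved that a knot with an essential $2$-string free tangle decomposition has no other essential tangle decomposition, up to isotopy. So the sphere of Theorem \ref{main} is the given one.
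\end{proof}

\begin{proof}[Proof of Corollary \ref{drop}]
By \cite[Proposition 3.1]{M3}, the sum of a knot with a $2$-string free tangle decomposition and a $3$-bridge knot has tunnel number at most three. It is not one by \cite{Norwood}. It is not two by Morimoto's theorem quoted above, since neither summand has tunnel number one. So $t(K_1\#K_2)=3$, and the stated equality holds exactly when $t(K_1)=3$. Now apply Theorem \ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Glue the tangle to an essential free tangle so as to form a knot. Its tunnel number is two, by Proposition \ref{converse} and \cite{Scharlemann}.

(b) Let $M$ be the $(2,3)$-pretzel tangle, drawn as two vertical twist regions side by side. Both strings run from bottom to top. One, $u$, is monotone. The other, $s$, is a trefoil arc with one maximum and one minimum. The exterior of $M$ is that of a trivial tangle with its two meridional annuli identified, so $M$ is free. It is essential since $s$ is knotted. As $u$ is unknotted, the meridian of $s$ is primitive in $E(M)$.

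Let $\T_2$ be obtained by stacking a second copy $M'$ on top of $M$, joining the two knotted strings. The resulting string is composite, so it is not $\mu$-primitive \cite{Norwood}. Let $\T_1$ be an essential free tangle with a string that is not $\mu$-primitive; such tangles are constructed in \cite[Section 8]{Nogueira}. Glue $\T_1$ and $\T_2$ to form a knot $K$. By Lickorish \cite{Lickorish}, the partial sum $\T_2$ of two prime tangles is prime, and a knot formed from two prime tangles is prime. So $K$ is prime and its Conway sphere is essential.

It remains to show that $t(K)\leq2$. Consider the ball consisting of $M$ and the part of $M'$ below a level just under the maximum. Its boundary $\Sigma$ meets $K$ in six points. Inside $\Sigma$ we have $M$ and a split trivial arc $z$, containing the minimum of $M'$. Outside we have the strings $s_1,s_2$ of $\T_1$ and a split trivial arc $y$, containing the maximum. Along $K$ these arcs occur in the cyclic order $s,y,z,s_2,u,s_1$.

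Add nested tubes to $\Sigma$ along the three arcs
\[s_2\ \subset\ z\cup s_2\cup u\ \subset\ y\cup z\cup s_2\cup u\cup s_1,\]
using thinner tubes for longer arcs. This gives a genus three surface in $E(K)$. One side is the exterior of the outer $3$-string tangle, with the annuli around $y$ and $s_1$ identified. It is a handlebody, because $\T_1$ is free and $y$ is split and trivial. The other side is the exterior of the inner $3$-string tangle, with the annuli around $z$ and $u$ identified, and with a collar of $\partial E(K)$ attached along the annulus around $s$. It is a compression body, because $z$ is split and trivial and the meridian of $s$ is primitive. So $E(K)$ has a genus three Heegaard splitting.
\end{proof}

\end{document}
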